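\documentclass[a4paper,10pt]{article}
\usepackage[left=2.4cm,right=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bfC}{\mathbf{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Shift}{\mathsf{Shift}}
\newcommand{\Trans}{\mathsf{Trans}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}{\langle\,\rvert}
\newcommand{\jc}{\hat{\mathbb{O}}}

\title{Rule Algebras for Rewriting with Conditions:\\ A Short Proof of Associativity}
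\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behr, Krivine, Andersen and Merkle base the stochastic semantics of bio- and organo-chemical rewriting on one structural theorem: linear rules with nested application conditions, in Double- or Sesqui-Pushout semantics, span an associative unital algebra that acts on the span of the objects. We give a short proof of this theorem in its original generality, starting from the axioms of the base category. A few calculations in distributive lattices yield the concurrency theorem for both semantics at once. We then let rules act on rules, recording conditions instead of testing them. This action is multiplicative by concurrency and faithful by a triangularity argument. Associativity is therefore inherited from the composition of linear maps, and no overlap of three rules has to be analyzed. The algebras of restricted rewriting are obtained as corners cut out by an idempotent.
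\end{abstract}

\section{Motivation}

A rule-based model of a chemical system specifies a continuous-time Markov chain (CTMC) whose states are graphs and whose transitions are applications of rewriting rules. \emph{Rule algebras}~\cite{BDG} make it possible to compute with such a chain at the level of its rules. Molecules obey structural constraints, so the rules must be allowed to carry application conditions. The main result of Behr, Krivine, Andersen and Merkle~\cite[Thms.~4 and~5]{BKAM} is that rules with conditions still form an associative unital algebra with a canonical representation, both in Double-Pushout (DPO) and in Sesqui-Pushout (SqPO) semantics.

Their proof imports a concurrency theorem and an associativity theorem from~\cite{BK}. These in turn build on separate diagrammatic proofs for DPO rules~\cite{BS} and SqPO rules~\cite{B} without conditions. Later treatments are more conceptual. Behr, Harmer and Krivine~\cite{BHK} derive both theorems from fibrational axioms on a double category. Their concurrency proof is then very short, but associativity needs a further argument, and checking the axioms for a given semantics is a substantial task. Behr, Melli\`es and Zeilberger~\cite{BMZ} obtain an associative convolution of presheaves over such double categories. Behr and Kock~\cite{BKo} organize DPO rules without conditions into a decomposition space.

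The purpose of this paper is to give a complete elementary proof of the main result of~\cite{BKAM} (Sections~\ref{sec:rw} and~\ref{sec:ra}). It assumes no theorem of rewriting theory. We then recover the CTMC semantics (Section~\ref{sec:sm}) and the theory of restricted rewriting (Section~\ref{sec:rr}). Appendix~\ref{app} compares our conventions with the original ones.

\section{High-level overview of the proof}

\paragraph{Rewriting in lattices of subobjects}
Every morphism in a derivation along a linear rule is an embedding. Pushouts, pushout complements and final pullback complements can therefore be described by unions and intersections. A DPO derivation is an SqPO derivation that satisfies one more equation, so a single argument serves both semantics. This viewpoint goes back to~\cite{LS,CHS}. Our Lemmas~\ref{lem:paste} and~\ref{lem:back} are elementary forms of the pasting and lifting properties in~\cite{BHK} and of the modularity lemmas in~\cite{DHHS}. Lemma~\ref{lem:back} is used twice: it justifies the transport of conditions, and it gives the bijection of the concurrency theorem.

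\paragraph{Associativity from a faithful action}
A product is associative if it admits an injective multiplicative map to an algebra of linear operators. The canonical representation is not injective, since it cannot tell $\delta(r,c)+\delta(r,\neg c)$ from $\delta(r,\true)$. We replace it by an action that remembers the whole derived span together with the accumulated condition. A rule can be read off from this action by applying it to its own input. Proving associativity through an action is a classical device~\cite{vdW}. The triangularity argument is that of Lov\'asz~\cite{L}, and Ivanov and Kerov~\cite[Lemma~3.1]{IK} use a close analogue for partial permutations. We have not seen this route taken for rule algebras.

\section{Compositional rewriting with conditions}\label{sec:rw}

\subsection{Category-theoretical prerequisites}

Fix a semantics $\bT\in\{DPO,SqPO\}$ and a category $\bfC$ with a class $\cM$ of monomorphisms. \textbf{From now on, ``arrow'' means $\cM$-morphism}, and subobjects are $\cM$-subobjects.

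\begin{assumption}\label{as}
$(\bfC,\cM)$ has the following properties.
\begin{enumerate}
\item It is \emph{$\cM$-adhesive}. That is, $\cM$ contains the isomorphisms and is closed under composition, pushouts and pullbacks along arrows exist and preserve arrows, and pushouts along arrows have the van Kampen property for cubes whose vertical morphisms are arrows.
\item It is \emph{finitary}: each object $X$ has a finite poset $\Sub(X)$ of subobjects.
\item It has an \emph{$\cM$-initial object} $\varnothing$, with exactly one arrow to each object.
\item It has \emph{$\cM$-effective unions}: the pushout of two subobjects of $X$ over their pullback maps to $X$ by an arrow.
\item If $\bT=SqPO$, composable pairs of arrows have final pullback complements (FPCs), and these consist of arrows.
\end{enumerate}
\end{assumption}

This is Assumption~1 of~\cite{BKAM}, without the epi-$\cM$-factorization, which we do not need. For the algebra and its representation to be defined at all, the isomorphism classes of objects must form a set and the arrows between two objects must be finite in number. We assume this too. The only outside fact used in the proof of the main theorem is the standard one that pushouts along arrows are pullbacks~\cite{LS,EGH}.

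An \emph{overlap} $\mu$ of $A_2$ and $A_1$ is an isomorphism class of spans of arrows $A_2\leftarrow M\to A_1$. We write $a_j:A_j\to N_\mu$ for its pushout.

\begin{lemma}[Subobjects]\label{lem:sub}\leavevmode
\begin{enumerate}
\item[(a)] $\Sub(X)$ is a distributive lattice. A square of subobjects $A\le B,C\le X$ is a pushout iff $B\cap C=A$ and $B\cup C=X$.
\item[(b)] Given $K\le I\le X$, there is a unique $D\le X$ such that
\begin{equation}\label{eq:D}
Z\le D\iff Z\cap I\le K\qquad\text{for all }Z\le X,
\end{equation}
and $D\cap I=K$. If $\bT=SqPO$, then $D$ is the FPC of $K\to I\to X$. A pushout complement exists iff $I\cup D=X$, and it is then $D$.
\item[(c)] Every pair of arrows $h_j:A_j\to X$ $(j=1,2)$ has the form $h_j=ga_j$ for a unique overlap $\mu$ and a unique arrow $g:N_\mu\to X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Intersections are pullbacks. The pushout of $B$ and $C$ over $B\cap C$ is a subobject by effectiveness, and it is their union by its universal property. As pushouts are pullbacks, the criterion follows. Now pull this pushout back along $Z\cap(B\cup C)\to B\cup C$. By the van Kampen property the result is a pushout, so $Z\cap(B\cup C)=(Z\cap B)\cup(Z\cap C)$.

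(b) Let $D$ be the union of all $Z$ with $Z\cap I\le K$. Distributivity gives $D\cap I=K$, hence~\eqref{eq:D}. The FPC is a subobject that meets $I$ in $K$, and by finality it contains every such $Z$, so it is $D$. If $D'$ is a pushout complement, then $D'\le D$ and $D=D\cap(I\cup D')=K\cup D'=D'$. The rest follows from~(a).

(c) If $h_j=ga_j$, then $\mu$ is the pullback of $h_1$ and $h_2$, because $g$ is monic and pushouts are pullbacks. For this $\mu$ the pushout yields a unique $g$, which is an arrow by effectiveness.
\end{proof}

For $A\le X$ we identify $\Sub(A)$ with the part of $\Sub(X)$ below $A$. In particular, given a span $Y\leftarrow D\to X$, unions and intersections of subobjects of $D$ may be computed in either $X$ or $Y$.

\subsection{Direct derivations}

A span of arrows $r=(O\leftarrow K\to I)$ has \emph{input} $I$ and \emph{output} $O$. Spans are composed by pullback, from right to left.

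\begin{definition}
A \emph{step} of $r$ at an arrow $m:I\to X$ is a commutative diagram of arrows
\[
\begin{array}{ccccc}
O&\longleftarrow&K&\longrightarrow&I\\
{\scriptstyle n}\big\downarrow\phantom{\scriptstyle n}&&\big\downarrow&&\phantom{\scriptstyle m}\big\downarrow{\scriptstyle m}\\
Y&\longleftarrow&D&\longrightarrow&X
\end{array}
\]
in which $D$ satisfies~\eqref{eq:D} and the left square is a pushout. We write $r^m$ for the bottom span and $r_*(m):=n$ for the \emph{comatch}. The step is \emph{exact} if $I\cup D=X$. Every arrow $m$ is an \emph{SqPO-match} of $r$, and $m$ is a \emph{DPO-match} if its step is exact.
\end{definition}

By Lemma~\ref{lem:sub}, the step at $m$ always exists and is unique up to a unique isomorphism, which we use to identify any two choices. By the same lemma, the steps at $\bT$-matches are precisely the direct derivations of type $\bT$.

\begin{lemma}[Pasting]\label{lem:paste}\leavevmode
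\begin{enumerate}
\item[(a)] A step of $r$ at $m$ and a step of $r^m$ at $f$ paste vertically to a step of $r$ at $fm$.
\item[(b)] A step of $s_1$ at $f$ and a step of $s_2$ at $g=(s_1)_*(f)$ paste horizontally to a step of $s_2s_1$ at $f$, with bottom span $s_2^g\,s_1^f$ and comatch $(s_2)_*(g)$.
\end{enumerate}
In both cases the pasted step is exact iff the two given steps are exact.
\end{lemma}

\begin{proof}
(a) Let the three spans be $O\leftarrow K\to I$, $O'\leftarrow K'\to I'$ and $Y\leftarrow D\to X$. The two pushouts paste to a pushout. For $Z\le X$ we have
\[
Z\le D\iff Z\cap I'\le K'\iff Z\cap I\le K,
\]
which is~\eqref{eq:D}. Since $(I\cup D)\cap I'=I\cup K'$, we have $I\cup D=X$ iff $I\cup K'=I'$ and $I'\cup D=X$.

(b) Write $s_1=(N\leftarrow K_1\to I)$ and $s_2=(O\leftarrow K_2\to N)$, and let the bottom spans be $X_j\leftarrow D_j\to X_{j-1}$. In $X_1$ we have $K_j=N\cap D_j$ and $N\cup D_1=X_1$. The composite spans have apexes $D=D_1\cap D_2$ and $K=K_1\cap K_2$.

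Intersecting $N\cup D_1=X_1$ with $D_2$ gives $K_2\cup D=D_2$, and $K_2\cap D=K$. So $D_2$ is the pushout of $K_2$ and $D$ over $K$. Pasting this with the left square of the second step gives the required pushout.

To check~\eqref{eq:D}, let $Z\le X_0$. Each of $Z\le D$ and $Z\cap I\le K$ implies $Z\le D_1$, so assume the latter. Then $Z\cap I=Z\cap K_1=Z\cap N$, whence
\[
Z\le D\iff Z\le D_2\iff Z\cap N\le K_2\iff Z\cap I\le K.
\]

Finally, $(I\cup D)\cap D_1=K_1\cup D=(N\cup D_2)\cap D_1$. Hence $I\cup D=X_0$ iff $I\cup D_1=X_0$ and $D_1\le N\cup D_2$. As $N\cup D_1=X_1$, the last inclusion says that $N\cup D_2=X_1$.
\end{proof}

Call an arrow $a:O\to A$ \emph{reversible} for $r$ if $K\to O\to A$ has a pushout complement $K_A$. In that case let $b:I\to B$ be the pushout of $K\to K_A$ along $K\to I$. This gives an exact step of $r$ at $b$, with comatch $a$ and $r^b=(A\leftarrow K_A\to B)$.

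\begin{lemma}[Factoring a comatch]\label{lem:back}
Let $m:I\to X$ have comatch $n:O\to Y$, and let $a:O\to A$ be an arrow. If $a$ is reversible, then $f\mapsto (r^b)_*(f)$ is a bijection between the sets of arrows
\[
\{f:B\to X\mid fb=m\}\;\longrightarrow\;\{g:A\to Y\mid ga=n\}.
\]
Otherwise the second set is empty.
\end{lemma}

\begin{proof}
Write $r^m=(Y\leftarrow D\to X)$. If $fb=m$, then by Lemma~\ref{lem:paste}(a) the step of $r^b$ at $f$ has bottom span $r^m$, and its comatch $g$ satisfies $ga=n$. The arrow $g$ determines $K_A\to D$, which together with $m$ determines $f$ on the pushout $B$. So the map is injective.

Conversely, let $ga=n$, so that $O\le A\le Y$. Put $K':=A\cap D$ and $B':=I\cup K'\le X$. Then
\[
O\cap K'=K=I\cap K',\qquad O\cup K'=A\cap(O\cup D)=A.
\]
Thus $a$ is reversible with $K_A=K'$, and $B'$ is the pushout $B$. Let $f$ be its inclusion into $X$. We have $A\cap D=K'$ and $A\cup D=Y$, and for $Z\le X$,
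\[
Z\le D\implies Z\cap B\le D\cap B=K'\implies Z\cap I\le K\implies Z\le D.
\]
So we have a step of $r^b$ at $f$ with bottom span $r^m$ and comatch $g$.
\end{proof}

\subsection{Conditions}

\emph{Conditions} over an object $I$ are built from $\true$, $\neg$, $\wedge$ and $\exists(a,c)$, where $a:I\to A$ is an arrow and $c$ is a condition over $A$~\cite{HP}. An arrow $m:I\to X$ satisfies $\exists(a,c)$ if $m=ga$ for some arrow $g\vDash c$. The other connectives have their usual meaning. Two conditions are \emph{equivalent} if the same arrows satisfy them.

The standard operations $\Shift$ and $\Trans$~\cite{HP,BK} preserve $\true$, $\neg$ and $\wedge$. For an arrow $m:I\to X$ and a span $r$, they are given on existential conditions by
\begin{align*}
\Shift(m,\exists(a,c))&:=\textstyle\bigvee_\mu\exists\bigl(X\to N_\mu,\ \Shift(A\to N_\mu,c)\bigr),\\
\Trans(r,\exists(a,c))&:=\exists\bigl(b,\Trans(r^b,c)\bigr)\ \text{ if $a$ is reversible for $r$, and $\false$ otherwise.}
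\end{align*}
In the first line $\mu$ runs over the overlaps of $A$ and $X$ for which the two composites $I\to N_\mu$ agree. In the second line $a$ starts at the output of $r$. Induction on $c$ shows that, for \emph{all} arrows $h$ and $m$ with the appropriate domains,
\begin{equation}\label{eq:ST}
h\vDash\Shift(m,c)\iff hm\vDash c,\qquad\qquad m\vDash\Trans(r,c)\iff r_*(m)\vDash c.
\end{equation}
Indeed, only the existential case is not immediate. For $\Shift$ it is Lemma~\ref{lem:sub}(c), applied to $h$ and a witness out of $A$. For $\Trans$ it is Lemma~\ref{lem:back}.

\subsection{Rule compositions and concurrency}

A \emph{rule} $R=(r,c)$ is a span with a condition over its input. A $\bT$-match $m:I\to X$ of $r$ is \emph{admissible} if $m\vDash c$. The admissible matches into $X$ form a set $\mathsf{M}_R(X)$, and $R_m(X)$ denotes the output of $r^m$. A rule is \emph{void} if it has no admissible match into any object.

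We write $R\sim R'$ if some isomorphism of spans makes the conditions equivalent, and $R\simeq R'$ if this isomorphism can be chosen to be the identity on the input. Define
\[
R^m:=\bigl(r^m,\Shift(m,c)\bigr),\qquad S_2\circ S_1:=\bigl(s_2s_1,\ c_1\wedge\Trans(s_1,c_2)\bigr).
\]
Here $m$ is any arrow out of $I$, and the output of $S_1=(s_1,c_1)$ is the input of $S_2=(s_2,c_2)$. By~\eqref{eq:ST}, both operations respect isomorphisms and equivalence of conditions.

\begin{lemma}\label{lem:calc}
Whenever the terms are defined, and with $g=(s_1)_*(f)$,
\[
(R^m)^f\simeq R^{fm},\qquad (S_2\circ S_1)^f\simeq S_2^g\circ S_1^f,\qquad (S_3\circ S_2)\circ S_1\simeq S_3\circ(S_2\circ S_1).
\]
\end{lemma}

\begin{proof}
For the spans, use Lemma~\ref{lem:paste} and the associativity of span composition. For the conditions, \eqref{eq:ST} and Lemma~\ref{lem:paste} show that an arrow $h$ satisfies either side
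\begin{itemize}
\item of the first identity iff $hfm\vDash c$;
\item of the second iff $hf\vDash c_1$ and $(s_1)_*(hf)\vDash c_2$;
\item of the third iff $h\vDash c_1$, $(s_1)_*(h)\vDash c_2$ and $(s_2)_*(s_1)_*(h)\vDash c_3$.\qedhere
\end{itemize}
\end{proof}

\begin{definition}[Rule composition~\cite{BKAM}]
Let $R_j=(r_j,c_j)$ have input $I_j$ and output $O_j$. An overlap $\mu$ of $I_2$ and $O_1$ is a \emph{$\bT$-overlap} if $a_2:I_2\to N_\mu$ is a $\bT$-match of $r_2$ and $a_1:O_1\to N_\mu$ is reversible for $r_1$. Let $b:I_1\to I_\mu$ be the resulting match of $r_1$. The \emph{composite} along $\mu$ is
\[
R_\mu=R_2\triangleleft_\mu R_1:=R_2^{a_2}\circ R_1^{b}.
\]
\end{definition}

\begin{theorem}[Concurrency]\label{thm:conc}
For every object $X_0$ there is a bijection between
\begin{itemize}
\item pairs $(m_1,m_2)$ of a $\bT$-match of $R_1$ into $X_0$ and a $\bT$-match of $R_2$ into the output $X_1$ of its step;
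\item pairs $(\mu,f)$ of a $\bT$-overlap and a $\bT$-match of $R_\mu$ into $X_0$.
\end{itemize}
Corresponding pairs satisfy
\begin{equation}\label{eq:conc}
R_2^{m_2}\circ R_1^{m_1}\simeq R_\mu^{\,f}.
\end{equation}
In particular, they have isomorphic outputs, and $f$ is admissible iff both $m_1$ and $m_2$ are.
\end{theorem}

\begin{proof}
We first disregard exactness. The notation is as follows:
\[
\begin{array}{ccccccc}
O_2&\leftharpoonup&I_2&&O_1&\leftharpoonup&I_1\\
\downarrow&&{\scriptstyle a_2}\searrow&&\swarrow{\scriptstyle a_1}&&\phantom{\scriptstyle b}\downarrow{\scriptstyle b}\\
O_\mu&\leftharpoonup&&N_\mu&&\leftharpoonup&I_\mu\\
\downarrow&&&\phantom{\scriptstyle g}\downarrow{\scriptstyle g}&&&\phantom{\scriptstyle f}\downarrow{\scriptstyle f}\\
X_2&\leftharpoonup&&X_1&&\leftharpoonup&X_0
\end{array}
\]
Fix $m_1$, with comatch $n$. By Lemma~\ref{lem:sub}(c), the arrows $m_2:I_2\to X_1$ correspond to the pairs $(\mu,g)$ with $ga_1=n$, via $m_2=ga_2$. By Lemma~\ref{lem:back}, these correspond to the pairs $(\mu,f)$ with $a_1$ reversible and $fb=m_1$, via $g=(r_1^b)_*(f)$. Letting $m_1$ vary gives the bijection. By Lemma~\ref{lem:calc},
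\[
R_\mu^{\,f}\simeq(R_2^{a_2})^g\circ(R_1^b)^f\simeq R_2^{m_2}\circ R_1^{m_1}.
\]

The diagram consists of four steps, and the one at $b$ is exact. By Lemma~\ref{lem:paste}(a), the steps at $m_1$ and $m_2$ are exact iff all four are. By Lemma~\ref{lem:paste}(b), this holds iff the step at $a_2$ and the step of $R_\mu$ at $f$ are exact. So the bijection restricts to the DPO case. For the last assertion, evaluate the conditions in~\eqref{eq:conc} at $\id_{X_0}$.
\end{proof}

\section{Rule algebras for rewriting with conditions}\label{sec:ra}

\begin{definition}
Let $\bK$ be a field of characteristic $0$. The \emph{rule algebra} $\cR$ has a basis vector $\delta(R)$ for each $\sim$-class of non-void rules, and we put $\delta(R):=0$ for void $R$. The space $\hat\bfC$ has a basis vector $\ket X$ for each isomorphism class of objects. The product and the \emph{canonical representation} are
\[
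\delta(R_2)\star\delta(R_1):=\sum_{\mu\ \bT\text{-overlap}}\delta(R_2\triangleleft_\mu R_1),\qquad
\rho(\delta(R))\ket X:=\sum_{m\in\mathsf{M}_R(X)}\ket{R_m(X)}.
\]
We write $R_\varnothing:=(\varnothing\leftarrow\varnothing\to\varnothing,\true)$.
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
For $\bT\in\{DPO,SqPO\}$, the algebra $\cR$ is associative with unit $\delta(R_\varnothing)$, and $\rho:\cR\to\mathrm{End}(\hat\bfC)$ is a homomorphism of unital algebras.
\end{theorem}

\begin{proof}
Let $V$ have a basis vector $[R]$ for every $\sim$-class of rules, void or not, and the product $[R_2]\star[R_1]:=\sum_\mu[R_\mu]$. Define a linear map $\Lambda:V\to\mathrm{End}(V)$ by
\[
\Lambda([R])\,[P]:=\sum_m\,[R^m\circ P],
\]
where $m$ runs over all $\bT$-matches of $R$ into the output of $P$, admissible or not.

\emph{$\Lambda$ is multiplicative.} By Theorem~\ref{thm:conc} and the associativity of $\circ$,
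\[
\Lambda([R_2])\Lambda([R_1])\,[P]=\sum_{m_1,m_2}[R_2^{m_2}\circ R_1^{m_1}\circ P]=\sum_{\mu,f}[R_\mu^{\,f}\circ P]=\Lambda([R_2]\star[R_1])\,[P].
\]
Moreover $\Lambda([R_\varnothing])=\id$, since $R_\varnothing$ has exactly one match into any object, and its step leaves the object unchanged.

\emph{$\Lambda$ is injective.} Let $x=\sum x_R[R]\ne0$. Among the inputs $I_R$ of the rules with $x_R\ne0$, choose one, $I$, with the fewest subobjects. For each of these rules, an arrow $m:I_R\to I$ embeds $\Sub(I_R)$ into $\Sub(I)$. By minimality this embedding is onto, so $m$ is an isomorphism. Every isomorphism $m$ is a $\bT$-match with $R^m\sim R$. Taking for $P$ the identity span on $I$ with condition $\true$, we get
\[
\Lambda(x)\,[P]=|\mathrm{Aut}(I)|\sum_{I_R\cong I}x_R\,[R]\ne0.
\]

Thus $V$ embeds in $\mathrm{End}(V)$, and so it is associative with unit $[R_\varnothing]$. By Theorem~\ref{thm:conc}, every composite with a void factor is void. The void rules therefore span a two-sided ideal of $V$, and the quotient is $\cR$. Finally, the last sentence of Theorem~\ref{thm:conc} gives $\rho(\delta(R_2))\rho(\delta(R_1))=\rho(\delta(R_2)\star\delta(R_1))$, and $\rho(\delta(R_\varnothing))=\id$ as for $\Lambda$.
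\end{proof}

\begin{remark}
The coefficient of $\delta(R)$ in either bracketing of a triple product counts the pairs of overlaps whose composite is equivalent to $R$. Equality of these numbers is the bijective associativity theorem \cite[Thm.~11]{BKAM}. Since the structure constants are integers, Theorem~\ref{thm:main} also holds over any commutative ring.
\end{remark}

\section{Stochastic mechanics formalism}\label{sec:sm}

The passage to CTMCs is short already in~\cite{BKAM}, and we include it for completeness. Take $\bK=\mathbb R$, and let $\bra$ be the functional with value $1$ on each $\ket X$. For $R=(O\leftarrow K\to I,c)$ put
\[
R^\circ:=(I\leftarrow K\to I,c)\ \text{ (DPO)},\qquad R^\circ:=(I\xleftarrow{\id}I\xrightarrow{\id}I,c)\ \text{ (SqPO)},
\]
and define the linear map $\jc$ by $\jc(\delta(R)):=\rho(\delta(R^\circ))$.

\begin{corollary}\label{cor:ctmc}\leavevmode
\begin{enumerate}
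\item[(a)] \textbf{Jump closure.} We have $\bra\rho(x)=\bra\jc(x)$ for all $x\in\cR$. The diagonal operators in the image of $\rho$ are exactly the $\jc(x)$.
\item[(b)] \textbf{Generator.} For a finite sum $x=\sum_j\kappa_j\delta(R_j)$ with $\kappa_j\ge0$, the operator $\cH:=\rho(x)-\jc(x)$ is the generator of a CTMC.
\item[(c)] \textbf{Moments.} For diagonal operators $O_j$, formal variables $z_j$ and $A=\sum_jz_jO_j$,
\[
\bra e^A\cH=\sum_{q\ge1}\tfrac1{q!}\bra\,\mathrm{ad}_A^q(\rho(x))\,e^A.
\]
Applied to the state at time $t$, this is the formal evolution equation of the moment-generating function.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The rules $R$ and $R^\circ$ have the same admissible matches, and $R^\circ_m(X)\cong X$. Hence $\jc(\delta(R))\ket X=|\mathsf M_R(X)|\,\ket X$, which gives the identity. A diagonal operator is determined by its column sums, so $\rho(x)=\jc(x)$ whenever $\rho(x)$ is diagonal.

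(b) Each column of $\cH$ has finitely many nonzero entries, is non-negative off the diagonal, and sums to zero by~(a). So $\cH$ is a stable conservative $Q$-matrix. Such a matrix generates a minimal chain, whose sub-probability distributions solve $\frac{d}{dt}\ket{\Psi(t)}=\cH\ket{\Psi(t)}$~\cite[Sec.~2.8]{N}.

(c) Expand $e^A\cH=e^{\mathrm{ad}_A}(\cH)\,e^A$, and use $\bra\cH=0$ and $\mathrm{ad}_A(\jc(x))=0$.
\end{proof}

\section{Restricted rewriting theories}\label{sec:rr}

Fix a \emph{global constraint} $\gamma$, that is, a condition over $\varnothing$. Write $X\vDash\gamma$ if $\varnothing\to X$ satisfies it, and put $\gamma_X:=\Shift(\varnothing\to X,\gamma)$. The \emph{guaranteeing} and \emph{preserving completions} $\widetilde R$ and $\overline R$ of $R=(r,c)$ have the span $r$ and the conditions
\[
\tilde c:=\gamma_I\wedge c\wedge\Trans(r,\gamma_O),\qquad \bar c:=(\gamma_I\Rightarrow\tilde c).
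\]
By~\eqref{eq:ST}, the two completions have the same admissible matches into any $X\vDash\gamma$, and the outputs again satisfy $\gamma$.

The \emph{restricted rule algebra} $\overline\cR$ is spanned by symbols $\bar\delta(R)$. Two symbols are identified if some isomorphism of the spans matches up the admissible matches of the preserving completions, and $\bar\delta(R):=0$ if $\widetilde R$ is void. The product is
\[
\bar\delta(R_2)\mathbin{\bar\star}\bar\delta(R_1):=\sum_{\mu\ \bT\text{-overlap}}\bar\delta(\overline R_2\triangleleft_\mu\overline R_1).
\]
The operator $\bar\rho(\bar\delta(R))$ is the restriction of $\rho(\delta(\overline R))$ to the span of the $\ket X$ with $X\vDash\gamma$.

Let $\cR'$ be obtained from $\cR$ by identifying $\delta(r,c)$ and $\delta(r,c')$ whenever the two rules have the same admissible matches. By Theorem~\ref{thm:conc}, the admissible matches of a composite depend only on those of its factors. So $\cR'$ is a quotient algebra, and $\rho$ factors through it.

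\begin{theorem}\label{thm:res}
The element $e:=\delta(\varnothing\leftarrow\varnothing\to\varnothing,\gamma)$ is idempotent, and $\bar\delta(R)\mapsto\delta(\widetilde R)$ is an algebra isomorphism $\overline\cR\cong e\,\cR'e$. Under it, $\bar\rho$ is the action of $e\,\cR'e$ on the image of $\rho(e)$. In particular, $\overline\cR$ is associative with unit $\bar\delta(R_\varnothing)$, and $\bar\rho$ is a representation.
\end{theorem}

\begin{proof}
The only overlap with $\varnothing$ is the empty one, so $e\star e=e$ and $e\star\delta(R)\star e=\delta(\widetilde R)$. The distinct nonzero $\delta(\widetilde R)$ thus form a basis of $e\,\cR'e$. The conditions $\bar c$ and $\tilde c$ determine each other, since $\tilde c$ is equivalent to $\gamma_I\wedge\bar c$. Hence the map is a well-defined linear bijection. It is multiplicative because, for every $\bT$-overlap $\mu$,
\begin{equation}\label{eq:res}
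\widetilde R_2\triangleleft_\mu\widetilde R_1\simeq\bigl(\overline R_2\triangleleft_\mu\overline R_1\bigr)^{\sim},
\end{equation}
where $(\,\cdot\,)^\sim$ is the guaranteeing completion. Indeed, in the notation of the proof of Theorem~\ref{thm:conc}, an arrow $f$ satisfies the condition of either side iff $m_1\vDash c_1$, $m_2\vDash c_2$ and $X_0,X_1,X_2\vDash\gamma$. Finally, $\rho(e)$ projects onto the span of the $\ket X$ with $X\vDash\gamma$, and there $\widetilde R$ and $\overline R$ act alike.
\end{proof}

Identity~\eqref{eq:res} is part~(i) of the restricted concurrency theorem~\cite[Thm.~8]{BKAM}. The bijections in its other parts follow from~\eqref{eq:res} and Theorem~\ref{thm:conc}, since the two completions agree on objects satisfying $\gamma$. Corollary~\ref{cor:ctmc}, applied to the rules $\widetilde R_j$, gives the restricted CTMCs.

\section{Conclusion and outlook}

For linear rules, associativity is a consequence of concurrency, provided that concurrency is stated as an identity~\eqref{eq:conc} between rules and not merely between output objects. The lattice calculations use linearity, so they do not replace the theory of non-linear rules in~\cite{BHK}. The faithful action, by contrast, uses little beyond~\eqref{eq:conc} and finiteness, and it may be useful for other semantics.

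\appendix
\section{Comparison with the original formulation}\label{app}

Theorem~\ref{thm:main} is Theorems~4 and~5 of~\cite{BKAM}, Corollary~\ref{cor:ctmc} corresponds to Theorems~6 and~7, and Theorem~\ref{thm:res} gives Theorem~9. Three points left implicit there deserve comment.

\begin{itemize}
\item \emph{Void rules.} The product in~\cite{BKAM} omits void composites, which agrees with our setting them to zero. If void rules are kept as basis vectors, they form a direct summand with zero product. Associativity then still follows from Theorem~\ref{thm:main}, but the unit law fails on that summand. So the convention is forced by the statement. In the restricted algebra the unit law likewise fails without it, for instance for a rule whose input embeds in no object satisfying $\gamma$. The overlaps that~\cite{BKAM} omits from the restricted product all contribute zero to ours.
\item \emph{Finiteness.} The sum defining $\rho(\delta(\id_X,\true))\ket X$ has a term for each automorphism of $X$. The representation is therefore defined only if automorphism groups are finite. In a finitary category this is equivalent to our assumption that there are finitely many arrows between any two objects.
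\item \emph{Transport in the DPO case.} We use the recursive algorithm for $\Trans$ given in~\cite{BKAM}. Since~\eqref{eq:ST} holds for all arrows, associativity holds for the strict equivalence $\sim$. If $\Trans$ is specified only on DPO-matches and conditions are compared only there, the resulting algebra is the quotient $\cR'$.
\end{itemize}

\end{document}
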